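# Refined Littlewood–Richardson rules: K-theory, saturation and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haglund, Luoto, Mason and van Willigenburg gave positive rules for multiplying a Demazure atom, a quasisymmetric Schur function or a key polynomial by a Schur polynomial. We strengthen their results in two ways. First, we give positive K-theoretic rules for atoms and for quasisymmetric Schur functions. Second, we show that the atoms occurring in a key polynomial times a Schur polynomial are cut out by Horn-type linear inequalities. The coefficients are saturated, they satisfy the analogue of Fulton's conjecture, and their positivity is decidable in polynomial time. The inequalities, saturation and Fulton's property hold for all generalized Demazure characters of $GL_n$. In particular, the refined Littlewood–Richardson coefficients $c^\nu_{\lambda\mu}(w)$ are saturated for every permutation $w$.

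## 1. Introduction

### 1.1. Notation

Fix $n$. A *partition* is a weakly decreasing vector in $\mathbb N^n$. The group $S_n$ permutes coordinates; its Bruhat order is $\le$ and its longest element is $w_\circ$. For $\gamma\in\mathbb N^n$, let $\tilde\gamma$ be the partition obtained by sorting $\gamma$, let $w_\gamma$ be the shortest permutation with $w_\gamma\tilde\gamma=\gamma$, and let $\gamma^+$ be $\gamma$ with its zeros deleted. Write $\gamma'\le\gamma$ if $\tilde\gamma'=\tilde\gamma$ and $w_{\gamma'}\le w_\gamma$. The coefficient of a basis element $B$ in $f$ is $[B]f$.

Define
$$T_if=\frac{(1-s_i)\big(x_i(1+\beta x_{i+1})f\big)}{x_i-x_{i+1}},\qquad \bar T_i=T_i-1 .$$
Both families satisfy the braid relations, so $T_w$ and $\bar T_w$ are defined. We have $T_uT_v=T_{u*v}$, where $*$ is the Demazure product. The *Lascoux polynomials*, *Lascoux atoms* and *quasiGrothendieck polynomials* are
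$$\mathfrak L_\gamma=T_{w_\gamma}x^{\tilde\gamma},\qquad \bar{\mathfrak L}_\gamma=\bar T_{w_\gamma}x^{\tilde\gamma},\qquad \bar{\mathcal S}_\alpha=\sum_{\gamma^+=\alpha}\bar{\mathfrak L}_\gamma .$$
At $\beta=0$ we write $\pi,\bar\pi$ for $T,\bar T$. The three families then become the key polynomials $\kappa_\gamma$, the Demazure atoms $\mathcal A_\gamma$ and the quasisymmetric Schur polynomials $\mathcal S_\alpha$.

### 1.2. Previous results

The main theorems of [HLMW] are positive rules for
$$\mathcal A_\gamma s_\lambda=\sum_\delta a^\delta_{\gamma\lambda}\mathcal A_\delta,\qquad \mathcal S_\alpha s_\lambda=\sum_\zeta C^\zeta_{\alpha\lambda}\mathcal S_\zeta,\qquad \kappa_\gamma s_\lambda=\sum_\delta b^\delta_{\gamma\lambda}\kappa_\delta .$$
The first and third rules are linked in [HLMW, §6] through the numbers
$$d^\delta_{\gamma\lambda}:=[\mathcal A_\delta](\kappa_\gamma s_\lambda)=\sum_{\gamma'\le\gamma}a^\delta_{\gamma'\lambda}=\sum_{\delta'\ge\delta}b^{\delta'}_{\gamma\lambda},$$
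which determine both $a$ and $b$ by Möbius inversion.

*Extensions of the rules.* Searles [Se] gave a rule for quasi-key polynomials. Du, Jin and Lin [DJL] proved positivity for a $t$-analogue. Hodges [Ho] showed that atom positivity of $\kappa_\gamma s_\lambda$ can fail when $s_\lambda$ is replaced by an arbitrary key polynomial. In K-theory, Monical [Mo] conjectured skyline rules, and Orelowitz and Yu [OY] proved a tableau rule extending the third expansion.

*Nonvanishing.* For classical Littlewood–Richardson coefficients, nonvanishing is described by linear inequalities [Kl, KT] and is decidable in polynomial time [DM, MNS]. The value $1$ is preserved by stretching, as Fulton conjectured [KTW]. Kushwaha, Raghavan and Viswanath [KRV] studied the refinement
$$c^\nu_{\lambda\mu}(w)=[s_\nu]\,\pi_{w_\circ}\big(x^\lambda\pi_wx^\mu\big),$$
which is a multiplicity in a Kostant–Kumar module. They proved saturation when $w$ is $312$-avoiding, $231$-avoiding, or a commuting product of such permutations. For other $w$ their results require restrictions on $(\lambda,\mu,\nu)$. A flagged skew version appears in [KRSV]. Saturation fails for Schubert structure constants [PR].

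### 1.3. New results

We use the following case of the main theorem of [OY]. Let $G_\sigma=G_\sigma(x_1,\dots,x_n)$ be the stable Grothendieck polynomial of a permutation $\sigma$, in their conventions. Let $\mu$ be a partition and put $q=n+\mu_1+1$. Let $\mathcal T(\mu,\sigma)$ be the set of increasing tableaux $P$ with at most $n$ rows such that:

- the entries $\le q$ fill the shape $\mu$, with $i+j-1$ in cell $(i,j)$;
- the entries $>q$, read up the columns from left to right, form a Hecke word for $1^q\times\sigma$.

In each column of the left key $K_-(P)$ of [OY], replace the entries $>n$ by the largest elements of $\{1,\dots,n\}$ missing from that column. Let $\eta(P)\in\mathbb N^n$ be the content of the result. It is a rearrangement of the shape of $P$. Then
$$x^\mu G_\sigma=\sum_{P\in\mathcal T(\mu,\sigma)}\beta^{|P|-|\mu|-\ell(\sigma)}\,\mathfrak L_{\eta(P)}. \tag{1}$$

For $z,v\in S_n$, define $z/v$ as follows. Choose a reduced word $v=s_{i_1}\cdots s_{i_l}$. For $i=i_l,\dots,i_1$ in turn, replace $z$ by the shorter of $z$ and $zs_i$. The result does not depend on the word, as §2 shows.

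**Theorem 1.** Let $\hat a^\delta_{\gamma\sigma}$ be the number of $P\in\mathcal T(\tilde\gamma,\sigma)$ of shape $\tilde\delta$ with $w_\delta/w_{\eta(P)}=w_\gamma$. Then
$$\bar{\mathfrak L}_\gamma\,G_\sigma=\sum_\delta\beta^{|\delta|-|\gamma|-\ell(\sigma)}\,\hat a^\delta_{\gamma\sigma}\,\bar{\mathfrak L}_\delta,$$
$$\bar{\mathcal S}_\alpha\,G_\sigma=\sum_\zeta\beta^{|\zeta|-|\alpha|-\ell(\sigma)}\Big(\sum_{\gamma^+=\alpha}\hat a^{(\zeta,0,\dots,0)}_{\gamma\sigma}\Big)\bar{\mathcal S}_\zeta .$$

For $\beta=0$ and $\sigma$ Grassmannian, these are the atom and quasisymmetric expansions of [HLMW], with different objects counting the coefficients. Theorem 1 is a short deduction from (1). We do not claim Monical's skyline form of the rule.

Most of the paper concerns which terms occur. Two complete flags $F,F'$ have *relative position* $w$ if there is a basis $b_1,\dots,b_n$ with $F_i=\langle b_1,\dots,b_i\rangle$ and $F'_i=\langle b_{w(1)},\dots,b_{w(i)}\rangle$ for all $i$. For $\mathbf w=(w_1,\dots,w_k)\in S_n^k$, let $X_{\mathbf w}$ be the variety of *chains* $(F^0,\dots,F^k)$ of complete flags in $\mathbb C^n$ such that $F^{p-1},F^p$ have relative position $w_p$. It is an iterated bundle of Schubert cells over the flag variety, so it is irreducible.

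For a subspace $U$ and a flag $F$, put $I(U,F)=\{i:U\cap F_i\ne U\cap F_{i-1}\}$. A chain *realizes* $(I_0,\dots,I_k)$ if some $U$ satisfies $I(U,F^p)=I_p$ for all $p$. This is a constructible condition. Hence all chains in some dense open subset of $X_{\mathbf w}$ realize the same finite set of tuples, which we call $\mathcal H(\mathbf w)$.

**Theorem 2.** Let $\lambda,\mu,\nu$ be partitions and $u,v\in S_n$. Put $\gamma=u\mu$, $\delta=v\nu$ and $w=(w_\circ v^{-1})*u$.

1. We have $d^\delta_{\gamma\lambda}>0$ if and only if $|\nu|=|\mu|+|\lambda|$ and
$$\sum_{j\in J}\mu_j+\sum_{j\in K}\lambda_j\le\sum_{i\in I}\nu_{n+1-i}\qquad\text{for all }(I,J,K)\in\mathcal H(w,w_\circ).$$
2. (Saturation.) For each $N\ge1$, $d^{N\delta}_{N\gamma,N\lambda}>0$ if and only if $d^\delta_{\gamma\lambda}>0$.
3. (Rigidity.) For each $N\ge1$, $d^{N\delta}_{N\gamma,N\lambda}=1$ if and only if $d^\delta_{\gamma\lambda}=1$.
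4. Whether $d^\delta_{\gamma\lambda}>0$ is decidable in deterministic polynomial time, with $n$ part of the input and $\gamma,\delta,\lambda$ in binary.

For $w=w_\circ$ the three flags are generic, and the inequalities are Klyachko's.

Parts 1–3 hold much more generally. For partitions $\boldsymbol\lambda=(\lambda^1,\dots,\lambda^k)$, the *generalized Demazure character* is
$$D_{\mathbf w}(\boldsymbol\lambda)=\pi_{w_1}\Big(x^{\lambda^1}\pi_{w_2}\big(x^{\lambda^2}\cdots\pi_{w_k}(x^{\lambda^k})\big)\Big).$$
It is known to be key positive [LLM], and hence atom positive.

**Theorem 3.** Fix $\mathbf w\in S_n^k$ and $v\in S_n$. Put
$$m(\boldsymbol\lambda;\nu)=[\mathcal A_{v\nu}]D_{\mathbf w}(\boldsymbol\lambda),\qquad \mathbf w'=\big((w_\circ v^{-1})*w_1,w_2,\dots,w_k\big).$$
Then $m(\boldsymbol\lambda;\nu)>0$ if and only if $|\nu|=\sum_p|\lambda^p|$ and
$$\sum_{p=1}^k\sum_{i\in I_p}\lambda^p_i\le\sum_{i\in I_0}\nu_{n+1-i}\qquad\text{for all }(I_0,\dots,I_k)\in\mathcal H(\mathbf w').$$
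For each $N\ge1$,
$$m(N\boldsymbol\lambda;N\nu)>0\iff m(\boldsymbol\lambda;\nu)>0,\qquad m(N\boldsymbol\lambda;N\nu)=1\iff m(\boldsymbol\lambda;\nu)=1 .$$

**Corollary 4.**

1. For every $w\in S_n$, the coefficients $c^\nu_{\lambda\mu}(w)$ satisfy saturation and rigidity. Their positivity is decidable in polynomial time.
2. Fix $\sigma,v\in S_n$, and let $\mathfrak S_\sigma$ be the Schubert polynomial. The pairs $(\lambda,\nu)$ for which $\mathcal A_{v\nu}$ occurs in $\mathfrak S_\sigma s_\lambda$ are exactly the lattice points of a convex polyhedron.
3. The partitions indexing the Schur functions in any Stanley symmetric function are exactly the lattice points of a convex polytope.

The proof of Theorem 3 uses determinantal invariants and a descent to a smaller vector space. These ideas come from Schofield [Sc], Crawley-Boevey [CB], Derksen–Weyman [DW] and Belkale [B1, B2]. The flag-based arguments use generic flags, and [KRV] remarks that it is not obvious how to bring $w$ into the quiver proof. Lemma 3.2 below is the ingredient that handles flags in special position.

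## 2. Proof of Theorem 1

We use the standard $0$-Hecke identity $T_w=\sum_{z\le w}\bar T_z$. Also $T_i1=1$, and $T_i$ commutes with multiplication by $s_i$-invariant polynomials. So for a partition $\nu$, we have $\bar T_zx^\nu=\bar{\mathfrak L}_{z\nu}$ if $z=w_{z\nu}$, and $\bar T_zx^\nu=0$ otherwise.

The lifting property of Bruhat order gives
$$z\le u*s_i\iff\min(z,zs_i)\le u .$$
Iterating, $z\le u*v$ if and only if $z/v\le u$. In particular $z/v$ is independent of the reduced word. For every $u$ we now have
$$\sum_{y\le u}\bar T_yT_v=T_{u*v}=\sum_{z:\ z/v\le u}\bar T_z .$$
Möbius inversion in $u$ gives $\bar T_uT_v=\sum_{z/v=u}\bar T_z$. Take $v=w_\eta$ and apply both sides to $x^{\tilde\eta}$:
$$\bar T_u\mathfrak L_\eta=\sum_{\tilde\delta=\tilde\eta,\ \ w_\delta/w_\eta=u}\bar{\mathfrak L}_\delta. \tag{2}$$

Since $G_\sigma$ is symmetric, $\bar{\mathfrak L}_\gamma G_\sigma=\bar T_{w_\gamma}(x^{\tilde\gamma}G_\sigma)$. Equations (1) and (2) give the first formula.

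The Lascoux atoms form a $\mathbb Z[\beta]$-basis of the polynomial ring, and the $\bar{\mathcal S}_\zeta$ with at most $n$ parts form a basis of its quasisymmetric subring [Mo, MPS]. (The skyline definition used there agrees with the operator definition by [BSW].) Thus $\bar{\mathcal S}_\alpha G_\sigma$ is a combination of the $\bar{\mathcal S}_\zeta$. In any such combination, the coefficient of $\bar{\mathcal S}_\zeta$ equals that of $\bar{\mathfrak L}_{(\zeta,0,\dots,0)}$. The second formula follows from the first. ∎

## 3. A rank formula for chains of flags

Fix integers $k,r\ge0$, a finite set $J$, and indices $p_j\in\{0,\dots,k\}$ for $j\in J$. Let $M$ be a complex vector space of dimension at most $n$.

A *type* $\tau$ consists of the number $\dim M$, a sequence $\mathbf w\in S_{\dim M}^k$, and integers $0\le a_j\le\dim M$ for $j\in J$. There are finitely many types. Let $X_\tau$ be the irreducible variety of chains in $M$ with relative positions $\mathbf w$. For $F\in X_\tau$, put $W_j=W_j(F)=F^{p_j}_{a_j}$.

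For $e=(e_j)\in E:=(\mathbb C^r)^J$, define
$$\Phi_{F,e}:\bigoplus_jW_j\to M\otimes\mathbb C^r,\qquad (y_j)\mapsto\sum_jy_j\otimes e_j .$$
Put
$$\operatorname{nul}(F,e)=\dim\ker\Phi_{F,e},\qquad \operatorname{def}(F)=\max_{U\subseteq M}\Big(\sum_j\dim(W_j\cap U)-r\dim U\Big).$$
Both functions are upper semicontinuous; for $\operatorname{def}$ this uses the completeness of Grassmannians. Since $\Phi_{F,e}$ maps $\bigoplus_j(W_j\cap U)$ into $U\otimes\mathbb C^r$,
$$0\le\operatorname{def}(F)\le\operatorname{nul}(F,e). \tag{3}$$
Let $h(\tau)$ be the minimum of $\operatorname{nul}$ on $X_\tau\times E$.

**Theorem 3.1.** For every type $\tau$, we have $\min_{F\in X_\tau}\operatorname{def}(F)=h(\tau)$.

Call $e$ *good* if for every type $\tau$ there is $F\in X_\tau$ with $\operatorname{nul}(F,e)=h(\tau)$. For each $\tau$ this is a nonempty open condition on $e$. So the good $e$ form a dense open subset of $E$.

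Given $U\subseteq M$, intersect each flag of $F$ with $U$ and delete repetitions. This gives a chain $F|_U$ in $U$. We give it the type $\tau'$ formed by its relative positions and the integers $a'_j=\dim(W_j\cap U)$. Then $W_j(F|_U)=W_j(F)\cap U$, and so $\operatorname{def}(F|_U)\le\operatorname{def}(F)$.

**Lemma 3.2.** Let $F\in X_\tau$ and $U\subseteq M$, and let $\tau'$ be the type of $F|_U$. There are an irreducible variety $\Gamma$ and a morphism $\Gamma\to X_\tau$, $g\mapsto F_g$, whose image contains $F$, such that:

- (a) $W_j(F_g)+U=W_j(F)+U$ for all $j$ and $g$;
- (b) every $F_g|_U$ has type $\tau'$, and $g\mapsto F_g|_U$ is a surjective morphism $\Gamma\to X_{\tau'}$.

*Proof.* For each $p$, choose a basis adapted to $F^p$ that contains a basis of $U$. Let $C_p$ be the span of the remaining basis vectors. Let $B_p\subseteq GL(U)$ be the stabilizer of $F^p|_U$, acting on $M$ by the identity on $C_p$. Then $B_p$ fixes the flag $F^p$. Also let $GL(U)$ act on $M$ by the identity on $C_0$. All these transformations preserve $U$ and act trivially on $M/U$.

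Take $\Gamma=GL(U)\times B_0\times\cdots\times B_{k-1}$. For $g=(g_0,b_0,\dots,b_{k-1})$, put
$$g_p=g_0b_0\cdots b_{p-1}\in GL(M),\qquad F_g=(g_0F^0,\dots,g_kF^k).$$
Since $b_{p-1}$ fixes $F^{p-1}$, we have $(g_{p-1}F^{p-1},g_pF^p)=g_p(F^{p-1},F^p)$. So the relative positions are unchanged, both in $M$ and after restriction to $U$. For any subspace $W$, we have $g_pW+U=W+U$ and $g_pW\cap U=g_p(W\cap U)$. This proves everything except surjectivity.

Let $H\in X_{\tau'}$. Choose $g_0$ with $g_0F^0|_U=H^0$. Suppose that $g_{p-1}F^{p-1}|_U=H^{p-1}$. Then $g_{p-1}^{-1}H^p$ and $F^p|_U$ have the same position relative to $F^{p-1}|_U$. By the Bruhat decomposition, some $b_{p-1}\in B_{p-1}$ sends $F^p|_U$ to $g_{p-1}^{-1}H^p$. Then $g_pF^p|_U=H^p$, and we continue by induction. ∎

**Lemma 3.3.** Suppose $e$ minimizes $\operatorname{nul}(F,\cdot)$ on $E$. Let $\psi$ be a linear form on $M\otimes\mathbb C^r$ that vanishes on the image of $\Phi_{F,e}$, and put $U=\{y\in M:\psi(y\otimes\mathbb C^r)=0\}$. Then $\operatorname{nul}(F,e)=\operatorname{nul}(F|_U,e)$.

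*Proof.* Let $e'\in E$, and put $A=\Phi_{F,e}$ and $B=\Phi_{F,e'}$. Since $A+tB=\Phi_{F,e+te'}$, its rank is at most that of $A$.

We claim $B(\ker A)\subseteq\operatorname{im}A$. Otherwise take $y\in\ker A$ with $By\notin\operatorname{im}A$, and a basis $Az_1,\dots,Az_s$ of $\operatorname{im}A$. For small $t\ne0$, the vectors $(A+tB)z_i$ and $By=t^{-1}(A+tB)y$ are independent. This contradicts the rank bound.

Let $(y_j)\in\ker A$, and take $e'$ supported at a single index $j$. The claim gives $\psi(y_j\otimes e'_j)=0$ for every $e'_j$, so $y_j\in U$. Thus $\ker A\subseteq\bigoplus_j(W_j\cap U)$, which proves the lemma. ∎

**Lemma 3.4.** Assume Theorem 3.1 in dimensions less than $\dim M$. Let $e$ be good, suppose $\Phi_{F,e}$ is not surjective, and let $\Omega\subseteq X_\tau$ be an open neighborhood of $F$. Then there is $F'\in\Omega$ such that:

- (i) $\Phi_{F',e}$ is not surjective;
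- (ii) if $e$ minimizes $\operatorname{nul}(F',\cdot)$, then $\operatorname{nul}(F',e)=\operatorname{def}(F')$.

*Proof.* Choose $\psi\ne0$ vanishing on the image of $\Phi_{F,e}$, and define $U\subsetneq M$ as in Lemma 3.3. Apply Lemma 3.2. By (a), $\psi$ vanishes on the image of every $\Phi_{F_g,e}$.

The condition $F_g\in\Omega$ defines a nonempty open subset of $\Gamma$. So does the condition $\operatorname{nul}(F_g|_U,e)=h(\tau')$, by (b) and the goodness of $e$. Since $\Gamma$ is irreducible, some $F'=F_g$ satisfies both. Then (i) holds.

Under the hypothesis of (ii), Lemma 3.3 and Theorem 3.1 for $U$ give
$$\operatorname{nul}(F',e)=\operatorname{nul}(F'|_U,e)=h(\tau')\le\operatorname{def}(F'|_U)\le\operatorname{def}(F').$$
Equality follows from (3). ∎

*Proof of Theorem 3.1.* Induct on $\dim M$; dimension zero is trivial. Fix a good $e$. Let $\Omega$ be the set of $F$ at which $\operatorname{def}$ is minimal and $\operatorname{nul}(F,e)=h(\tau)$. It is the intersection of two nonempty open subsets of $X_\tau$, so it is nonempty and open. Choose $F\in\Omega$.

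If $\Phi_{F,e}$ is surjective, then $h(\tau)=\sum_ja_j-r\dim M\le\operatorname{def}(F)$, by taking $U=M$. Now (3) gives equality.

Otherwise take $F'\in\Omega$ from Lemma 3.4. Since $\operatorname{nul}(F',e)=h(\tau)$, the point $e$ minimizes $\operatorname{nul}(F',\cdot)$. Hence $\operatorname{def}(F')=h(\tau)$. ∎

The next statement will give rigidity.

**Proposition 3.5.** Suppose $\sum_ja_j=r\dim M$. Suppose also that
$$Z=\{F\in X_\tau:\operatorname{nul}(F,e)>0\}$$
is the same set for all $e$ in a dense open subset $E'\subseteq E$. Then $\operatorname{def}(F)>0$ for every $F\in Z$.

*Proof.* By semicontinuity, $\operatorname{nul}>0$ on all of $Z\times E$. Suppose that $Z_0=\{F\in Z:\operatorname{def}(F)=0\}$ is nonempty. Let $q>0$ be the minimum of $\operatorname{nul}$ on $Z_0\times E$, attained at $(F,e)$. The minimizers of $\operatorname{nul}(F,\cdot)$ form a dense open set, so we may take $e$ good and in $E'$.

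The source and target of $\Phi_{F,e}$ have equal dimension, so this map is not surjective. Apply Lemma 3.4 with
$$\Omega=\{F':\operatorname{def}(F')=0,\ \operatorname{nul}(F',e)\le q\}.$$
By (i), the resulting $F'$ lies in $Z$, and hence in $Z_0$. By the definition of $q$, we have $\operatorname{nul}(F',e)=q$, and $e$ minimizes $\operatorname{nul}(F',\cdot)$. Now (ii) gives $q=\operatorname{def}(F')=0$, a contradiction. ∎

## 4. Invariants

Fix $\mathbf w\in S_n^k$ and partitions $\lambda^0,\dots,\lambda^k$ with $\sum_p|\lambda^p|=rn$ for an integer $r$. For $N\ge1$, put
$$c_N=[s_{(Nr,\dots,Nr)}]\ \pi_{w_\circ}\big(x^{N\lambda^0}D_{\mathbf w}(N\lambda^1,\dots,N\lambda^k)\big).$$
Take $M=\mathbb C^n$. Let $J$ index all the columns of all the $\lambda^p$, where column $j$ belongs to $\lambda^{p_j}$ and has height $a_j$. Then $\sum_ja_j=rn$. Since $\lambda^p$ has $\lambda^p_i$ columns of height at least $i$,
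$$\sum_j\dim(W_j(F)\cap U)=\sum_{p=0}^k\ \sum_{i\in I(U,F^p)}\lambda^p_i . \tag{4}$$

### 4.1. The numbers $c_N$ count invariant sections

Concatenate reduced words of $w_1,\dots,w_k$ to form $(i_1,\dots,i_l)$. Let $Y$ be the variety of sequences of flags $(H^0,\dots,H^l)$ in which $H^{t-1}$ and $H^t$ agree except possibly in dimension $i_t$. It is a tower of $\mathbb P^1$-bundles over the flag variety, so it is smooth, projective and irreducible.

Put $F^p=H^{\ell(w_1)+\dots+\ell(w_p)}$. This identifies $X_{\mathbf w}$ with the dense open subset of $Y$ on which consecutive flags are distinct. The spaces $W_j=F^{p_j}_{a_j}$ form vector bundles on $Y$, and $\Phi$ and $\operatorname{def}$ make sense at every point of $Y$. Put
$$L_0=\bigotimes_j(\det W_j)^*,\qquad L=L_0\otimes(\det M)^{\otimes r}.$$
These line bundles are $GL_n$-equivariant and globally generated.

We use the Demazure character formula for Bott–Samelson varieties [LLM, Mag]. For any word $(j_1,\dots,j_s)$, consider the variety of sequences of flags as above that start at the standard flag. For $m_t\ge0$, the dual of the space of sections of $\bigotimes_t((\det H^t_{j_t})^*)^{\otimes m_t}$ has character
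$$\pi_{j_1}\big(\omega_{j_1}^{m_1}\cdots\pi_{j_s}(\omega_{j_s}^{m_s})\big),\qquad \omega_a=x_1\cdots x_a .$$

Apply this to a reduced word of $w_\circ$ followed by $(i_1,\dots,i_l)$. The resulting variety maps birationally onto the smooth variety $Y$, so pullback does not change the sections of a line bundle. A factor $\omega_a$ with $a<n$ commutes with $\pi_i$ for $i\ne a$, so it can be moved left to the nearest $\pi_a$. Correspondingly, the $a$-dimensional subspace does not change along those steps. The factor $\omega_n$ is the character of $\det M$. Therefore
$$\operatorname{ch}H^0(Y,L_0^{N})^*=\pi_{w_\circ}\big(x^{N\lambda^0}D_{\mathbf w}(N\lambda^1,\dots,N\lambda^k)\big).$$
Taking the multiplicity of $\det^{Nr}$ gives
$$c_N=\dim R_N,\qquad R_N:=H^0(Y,L^{N})^{GL_n}. \tag{5}$$

For each $e\in E$, the maps $\Phi_{y,e}$ form an equivariant map between bundles of rank $rn$ on $Y$. Its determinant is an element $\theta_e\in R_1$.

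We also need the easy direction of the Hilbert–Mumford criterion.

**Lemma 4.1.** If $s\in R_N$ with $N\ge1$ and $s(y)\ne0$, then $\operatorname{def}(y)=0$.

*Proof.* View $s$ as a function $s(y,\xi)$ that is linear in $\xi\in\bigotimes_j(\det W_j(y))^{\otimes N}$ and satisfies $s(gy,g\xi)=(\det g)^{Nr}s(y,\xi)$. Fix $\xi\neq0$ and $U\subseteq M$, and put $D=\sum_j\dim(W_j(y)\cap U)$. Let $g_t$ act by $t$ on $U$ and by $1$ on a complement.

As $t\to0$, the point $g_ty$ converges because $Y$ is projective. Using bases of the $W_j$ that extend bases of the $W_j\cap U$, we see that $t^{-ND}g_t\xi$ also converges. So
$$s(g_ty,t^{-ND}g_t\xi)=t^{N(r\dim U-D)}s(y,\xi)$$
has a finite limit. Hence $D\le r\dim U$. ∎

### 4.2. Saturation

**Proposition 4.2.** For any $N\ge1$, the following are equivalent:

1. $c_1>0$;
2. $c_N>0$;
3. $\operatorname{def}(F)=0$ for some $F\in X_{\mathbf w}$;
4. $\theta_e\ne0$ for some $e\in E$;
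5. $\sum_{p=0}^k\sum_{i\in I_p}\lambda^p_i\le r|I_0|$ for all $(I_0,\dots,I_k)\in\mathcal H(\mathbf w)$.

*Proof.* Taking the $N$th power of a section gives 1⇒2. Lemma 4.1 and the density of $X_{\mathbf w}$ in $Y$ give 2⇒3. Theorem 3.1 gives 3⇒4, and (5) gives 4⇒1.

The condition $\operatorname{def}=0$ is open. So condition 3 holds if and only if $\operatorname{def}$ vanishes at some chain in the dense open set defining $\mathcal H(\mathbf w)$. By (4), this is condition 5. ∎

### 4.3. Rigidity

**Proposition 4.3.** For any $N\ge1$, we have $c_1=1$ if and only if $c_N=1$.

*Proof.* Suppose $c_N=1$. By Proposition 4.2 there is a nonzero $\theta\in R_1$. Multiplication by $\theta^{N-1}$ embeds $R_1$ in $R_N$, so $c_1=1$.

Conversely, suppose $R_1=\mathbb C\theta$ with $\theta\ne0$. By Proposition 4.2, the open set $E'=\{e:\theta_e\ne0\}$ is nonempty. For $e\in E'$, the section $\theta_e$ has the same zero set as $\theta$.

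The variety $Y$ is the disjoint union of the chain varieties $X_{\mathbf u}$, where $\mathbf u=(u_1,\dots,u_l)$ and $u_t\in\{1,s_{i_t}\}$. Apply Proposition 3.5 to each of them, with $l$ in place of $k$. It shows that $\operatorname{def}(y)>0$ whenever $\theta(y)=0$. By Lemma 4.1, every homogeneous element $s$ of positive degree in $R=\bigoplus_{N\ge0}R_N$ vanishes on the zero set of $\theta$. Since $Y$ is smooth, $s^q/\theta$ is a regular invariant section for large $q$. Thus the radical of $\theta R$ is the maximal ideal $R_+$.

The section ring of a globally generated line bundle on a projective variety is finitely generated, and $GL_n$ is reductive. So $R$ is a finitely generated domain. By Krull's principal ideal theorem, $\dim R\le1$.

Two linearly independent elements of $R_N$ would be algebraically independent, because every complex binary form factors into linear forms. Hence $c_N\le1$. Since $\theta^N\ne0$, we get $c_N=1$. ∎

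## 5. Atom coefficients

For a partition $\nu$ and an integer $r\ge\nu_1$, put $\nu^c=(r-\nu_n,\dots,r-\nu_1)$.

**Lemma 5.1.** For every polynomial $f$ and every $v\in S_n$,
$$[\mathcal A_{v\nu}]f=[s_{(r^n)}]\ \pi_{w_\circ}\big(x^{\nu^c}\,\pi_{w_\circ v^{-1}}f\big).$$

*Proof.* By the definition of atoms,
$$\pi_i\mathcal A_\delta=\begin{cases}\mathcal A_\delta+\mathcal A_{s_i\delta}&\text{if }\delta_i>\delta_{i+1},\\ \mathcal A_\delta&\text{if }\delta_i=\delta_{i+1},\\ 0&\text{if }\delta_i<\delta_{i+1}.\end{cases}$$
Hence $[\mathcal A_\delta]f=[\mathcal A_{s_i\delta}]\pi_if$ whenever $\delta_i\ge\delta_{i+1}$. This inequality holds for $\delta=v\nu$ when $s_iv>v$. Since $\ell(w_\circ v^{-1})+\ell(v)=\ell(w_\circ)$, iteration gives
$$[\mathcal A_{v\nu}]f=[\mathcal A_{w_\circ\nu}]g,\qquad g=\pi_{w_\circ v^{-1}}f .$$

Put $\Delta=\prod_{i<j}(1-x_i/x_j)$. The duality between keys and atoms of Fu and Lascoux [FL] states that $[\mathcal A_\delta]g$ is the constant term of $g(x)\,\kappa_{w_\circ\delta}(x_n^{-1},\dots,x_1^{-1})\,\Delta$. Since $\kappa_\nu=x^\nu$,
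$$[\mathcal A_{w_\circ\nu}]g=[x^{w_\circ\nu}](g\Delta)=[x^{(r^n)}](x^{\nu^c}g\Delta).$$

Finally, let $\rho=(n-1,\dots,0)$. For any polynomial $h$ we have
$$\pi_{w_\circ}h=\frac{\sum_z\operatorname{sgn}(z)\,z(x^\rho h)}{\prod_{i<j}(x_i-x_j)},\qquad \Delta=\sum_z\operatorname{sgn}(z)\,x^{\rho-z\rho}.$$
The coefficient of $s_{(r^n)}$ in $\pi_{w_\circ}h$ is the coefficient of $x^{\rho+(r^n)}$ in the numerator, which is $[x^{(r^n)}](h\Delta)$. Take $h=x^{\nu^c}g$. ∎

*Proof of Theorem 3.* If $|\nu|\ne\sum_{p\ge1}|\lambda^p|$, all the coefficients in question vanish by degree. Otherwise put $\lambda^0=\nu^c$, so that $\sum_{p\ge0}|\lambda^p|=rn$. By Lemma 5.1, $m(N\boldsymbol\lambda;N\nu)$ is the number $c_N$ of §4 for the sequence $\mathbf w'$. Also
$$\sum_{i\in I_0}\lambda^0_i=r|I_0|-\sum_{i\in I_0}\nu_{n+1-i}.$$
Propositions 4.2 and 4.3 now give the theorem. ∎

*Proof of Theorem 2, parts 1–3.* The operators $\pi_i$ commute with multiplication by $s_\lambda=\pi_{w_\circ}x^\lambda$. So $\kappa_{u\mu}s_\lambda=D_{(u,w_\circ)}(\mu,\lambda)$, and Theorem 3 applies. ∎

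*Proof of Corollary 4, apart from the algorithm.* Since $s_\nu=\sum_{\tilde\delta=\nu}\mathcal A_\delta$, we have $[s_\nu]f=[\mathcal A_\nu]f$ for symmetric $f$. Part 1 is therefore Theorem 3 for $D_{(w_\circ,w)}(\lambda,\mu)$.

Magyar [Mag] proved that each $\mathfrak S_\sigma$ with $\sigma\in S_n$ has the form $D_{\mathbf w}(\boldsymbol\lambda)$. Then $\mathfrak S_\sigma s_\lambda=D_{(\mathbf w,w_\circ)}(\boldsymbol\lambda,\lambda)$, which gives part 2.

The Stanley symmetric function of $\sigma$, in $n$ variables, is $\pi_{w_\circ}\mathfrak S_\sigma$ [Mac]. This is again a generalized Demazure character. Taking $n\ge\ell(\sigma)$ gives part 3. ∎

## 6. The algorithm

We prove Theorem 2(4) and the last assertion of Corollary 4(1).

Use the notation of Theorem 2, and take $r\ge\max(\lambda_1,\nu_1)$. For symmetric $f$ we have $[s_{(r^n)}](s_\lambda f)=[s_{\lambda^c}]f$. So Lemma 5.1 gives
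$$d^\delta_{\gamma\lambda}=c^{\lambda^c}_{\nu^c,\mu}(w).$$
It therefore suffices to decide whether $c^\nu_{\lambda\mu}(w)>0$ for arbitrary $\lambda,\mu,\nu,w$.

Choose a reduced word $(i_1,\dots,i_l)$ of $w_\circ$ that begins with a reduced word of $w$. Let $\alpha_i\in\mathbb Z^n$ be the simple roots, and put $[i]=\{1,\dots,i\}$. A *trail* is a sequence of subsets $S_0,\dots,S_l$ of $[n]$ in which step $k$ either does nothing, or replaces $i_k$ by a previously absent $i_k+1$. For $t\in\mathbb R^l$, its *cost* is
$$\sum_k\tfrac12\langle\mathbf 1_{S_{k-1}}+\mathbf 1_{S_k},\alpha_{i_k}\rangle\,t_k .$$
Let $Q$ be the set of $t$ satisfying the following conditions, for all $i<n$ and all $k$:

- (a) every trail from $[i]$ to $w_\circ s_i[i]$ has cost at least $0$;
- (b) every trail from $s_i[i]$ to $w_\circ[i]$ has cost at least $-\langle\lambda,\alpha_i\rangle$;
- (c) $\sum_kt_k\alpha_{i_k}=\lambda+\mu-\nu$;
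- (d) $t_k+\sum_{j>k}\langle\alpha_{i_k},\alpha_{i_j}\rangle t_j\le\langle\mu,\alpha_{i_k}\rangle$;
- (e) $t_k=0$ for $k>\ell(w)$.

By [BZ, Theorem 2.3, Corollary 3.4, Theorem 3.7], the integer solutions of (a)–(d) are the string parameters of the crystal elements $b\in B(\mu)$ for which $b_\lambda\otimes b$ is a highest weight element of weight $\nu$. Condition (e) says that $b$ lies in the Demazure crystal $B_w(\mu)$ [Ka]. By Joseph's decomposition rule, as stated in [KRV, §2], the number of such $b$ is $c^\nu_{\lambda\mu}(w)$.

Scaling $(\lambda,\mu,\nu)$ by $N$ replaces $Q$ by $NQ$. If the rational polyhedron $Q$ is nonempty, some $NQ$ has an integer point. By the saturation already proved,
$$c^\nu_{\lambda\mu}(w)>0\iff Q\ne\varnothing .$$

It remains to handle the possibly exponential number of constraints in (a) and (b). Form an acyclic network with vertices $(k,a)$, for $0\le k\le l$ and $a\in[n]$. Its edges are $(k-1,a)\to(k,a)$ and $(k-1,i_k)\to(k,i_k+1)$. Give the edge $(k-1,a)\to(k,a)$ cost $t_k$ if $a=i_k$, and cost $-t_k$ if $a=i_k+1$. All other edges have cost $0$.

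Trails with prescribed ends are exactly the families of vertex-disjoint paths with prescribed source and sink sets, and the costs agree. So a cheapest trail can be found by minimum-cost flow. This gives a polynomial-time separation oracle for $Q$. Each constraint has polynomial encoding length, so the ellipsoid method [GLS] decides in polynomial time whether $Q$ is empty. ∎

## 7. Sharpness

Saturation in Theorem 2 fails if $d$ is replaced by $a$ or $b$. For $n=3$,
$$\kappa_{210}\,s_{21}=\kappa_{420}+\kappa_{411}+\kappa_{330}+\kappa_{222}+\kappa_{312}+\kappa_{231},$$
so $b^{321}_{210,21}=0$.

Now double the indices. Applying $\pi_{w_\circ}$ shows that $\kappa_{420}s_{42}$ contains $c^{642}_{42,42}=3$ keys indexed by rearrangements of $642$, counted with multiplicity. Among the rearrangements $\delta\ne642$, the monomial $x^\delta$ occurs in this product only for $\delta=624$ and $\delta=462$, once each. Hence $b^{642}_{420,42}\ge1$.

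By (2), $a^{w_\circ\nu}_{w_\circ\mu,\lambda}=b^\nu_{\mu\lambda}$ whenever $\mu$ and $\nu$ each have $n$ distinct entries. So $a^{123}_{012,21}=0$, while $a^{246}_{024,42}\ge1$.
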